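\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hU}{\widehat{U}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Curie's principle for the rocked Langevin ratchet}
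\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a one-dimensional Langevin particle in a periodic potential~$V$, rocked by a periodic force~$f$ of mean zero, carries no current. The current vanishes if $V$ is even about some point and $f$ changes sign under a time shift. The converse, called Curie's principle, is a working rule in the theory of Brownian motors, although it fails in the overdamped limit. We prove that it holds when the mass is positive. For every other smooth pair with $V$ nonconstant and $f$ nonzero, the current is nonzero for almost all values of the amplitude, frequency, friction and temperature. Moreover, the current then determines the potential up to a translation and an additive constant. The proof treats the potential as a space-time periodic forcing of the free dynamics. At large amplitudes the response series becomes a Dirichlet series in the temperature, and inertia allows its terms to be separated.
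\end{abstract}

\tableofcontents

\section{Introduction}

A Brownian particle in a periodic potential can acquire a nonzero mean velocity under a time periodic force of mean zero. This system, the rocking ratchet~\cite{Magnasco,JKH}, is one of the basic models of directed transport away from equilibrium~\cite{Reimann02,DFH}. Its theory is organized around symmetries. No current flows when a reflection of space, combined with a shift of time, leaves the equations of motion unchanged. When there is no such symmetry, one expects a current for all parameter values apart from accidental zeros. This expectation is known as Curie's principle~\cite{Reimann02}.

The principle is not automatic. In the overdamped limit the current also vanishes identically for a second family, the supersymmetric ratchets, for which $V(q+c) = -V(q)$ and $f(\tau-t) = -f(t)$ for some $c$ and $\tau$; see~\cite{Reimann01,YFZO}. Cubero and Renzoni~\cite{CR} found further hidden symmetries which escape an inspection of the equations of motion. In the Hamiltonian limit, time reversal gives yet another constraint~\cite{FYZ}. It is therefore natural to ask whether other exceptions remain to be found when the mass and the friction are both positive.

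To our knowledge, the available results do not answer this question. Collet and Mart\'inez~\cite{CM} showed that a generic space-time periodic force of mean zero produces a current. Their genericity is with respect to the force as a function, so it says nothing about a prescribed potential and waveform. Joubaud, Pavliotis and Stoltz~\cite{JPS} expanded the steady state in powers of the forcing and identified the first order response, which vanishes for the rocking ratchet. Symmetries determine the form of the higher order terms~\cite{CQA}, but do not show that these terms are nonzero. No computation to a fixed order in the potential can settle the matter, since its asymmetry may first appear at an arbitrarily high order (see Section~\ref{sec:main}). The goal of this paper is to give a complete answer in dimension one.

\bigskip

We consider a particle of unit mass evolving according to
\begin{equation}
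\label{eq:physical}
\left\{
\begin{aligned}
dq_t & = p_t \, dt, \\
dp_t & = \Big( -V'(q_t) + a f(\omega t) \Big) dt - \gamma_0 p_t \, dt + \sqrt{\frac{2\gamma_0}{\beta}} \, dW_t,
\end{aligned}
\right.
\end{equation}
where $W_t$ is a standard Brownian motion. The parameters are the amplitude $a$, the frequency $\omega$, the friction $\gamma_0$ and the inverse temperature $\beta$, all positive. The following assumption is in force everywhere.

\begin{assumption}
All potentials, and the waveform $f$, are smooth, real valued and $2\pi$-periodic. The function $f$ has mean zero and is not identically zero.
\end{assumption}

We call $V$ \emph{symmetric} if $V(c-q) = V(q)$ for some $c$ and all $q$. We call $f$ \emph{antisymmetric} if $f(t+\tau) = -f(t)$ for some $\tau$ and all $t$. The pair $(V,f)$ is \emph{symmetric} if both properties hold.

Our starting point is the idea of~\cite{JPS}: expand the periodic steady state around equilibrium, and read the current as a resonance between the Fourier modes of a space-time periodic forcing and the correlation kernels of the unforced dynamics. We apply it with the roles exchanged. In a frame which oscillates with the drive, it is the potential which acts as a space-time periodic forcing of the \emph{free} dynamics, and the kernels are then explicit at every order. The difficulty is that each order is an infinite sum, in which we must exclude cancellations with only four parameters at our disposal.

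\subsection*{Main results and organization of the paper}

We obtain the following results.
\begin{enumerate}[(1)]
\item Theorem~\ref{thm:curie} proves Curie's principle. If $V$ is not constant and $(V,f)$ is not symmetric, the current is nonzero for almost every $(a,\omega,\gamma_0,\beta)$. In particular, no other exception of the overdamped theory survives the introduction of inertia.
\item Theorem~\ref{thm:inverse} shows that, for such a pair, the current determines $V$ up to a translation and an additive constant. One fixed waveform is enough, for instance a sinusoid.
\item The main tool is Proposition~\ref{prop:identity}, which extracts from the response series each translation invariant product of Fourier coefficients of $V$.
\end{enumerate}

The theorems are stated in Section~\ref{sec:current}. Section~\ref{sec:kicks} describes the large amplitude limit and its response series, and Section~\ref{sec:separation} explains how the terms of this series are separated. All proofs are given in Section~\ref{sec:proofs}.

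\section{The current and its symmetries}
\label{sec:current}

\subsection{The periodic steady state}

Taking $\omega^{-1}$ as the unit of time turns~\eqref{eq:physical} into
\begin{equation}
\label{eq:Langevin}
dq_t = p_t \, dt, \qquad dp_t = \Big( -\eps V'(q_t) + A f(t) \Big) dt - \gamma p_t \, dt + \sqrt{2\gamma\theta} \, dW_t,
\end{equation}
with $(\eps,A,\gamma,\theta) = \big(\omega^{-2}, a\omega^{-2}, \gamma_0\omega^{-1}, \beta^{-1}\omega^{-2}\big)$. This change of parameters is a diffeomorphism of $(0,+\infty)^4$, and it only multiplies the current by a positive factor. We work with~\eqref{eq:Langevin} from now on, and allow $\eps$ and $A$ to be any real numbers.

Let $\cB$ be the Banach space of complex measurable functions on $(\RR/2\pi\ZZ)\times\RR$ with finite norm $\|\varphi\| = \sup |\varphi(q,p)|/(1+p^2)$. Let $P$ be the transition operator of the process sampled at the times $2\pi N$. We use the following facts, which hold for any smooth space-time periodic force~\cite[Propositions~1 and~2, and Section~5.1]{JPS}. The sampled chain has a unique invariant probability measure $\mu$, the second moment $\mu(p^2)$ is finite, and there are $C>0$ and $\rho<1$ such that
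\begin{equation}
\label{eq:gap}
\forall \varphi \in \cB, \qquad \left\| P^N \varphi - \mu(\varphi) \right\| \leq C \rho^N \|\varphi\|.
\end{equation}
Moreover, for any initial condition, almost surely,
\begin{equation}
\label{eq:current}
\cV_V(\eps,A,\gamma,\theta) := \lim_{t\to+\infty} \frac1t \int_0^t p_s \, ds = \frac{\mu(d)}{2\pi}, \qquad d(q,p) = \EE_{q,p} \int_0^{2\pi} p_s \, ds.
\end{equation}
We call $\cV_V$ the current. By the Markov property, it does not depend on the choice of the time origin.

\begin{prop}[Regularity and symmetry of the current]
\label{prop:analytic}
The current is a Borel function of $(\eps,A,\gamma,\theta)$. For fixed $\gamma,\theta>0$, it is real analytic in $(\eps,A)\in\RR^2$. It vanishes identically if $V$ is constant or if $(V,f)$ is symmetric.
\end{prop}

\subsection{Curie's principle and identification of the potential}
\label{sec:main}

\begin{theorem}[Curie's principle]
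\label{thm:curie}
Assume that $V$ is not constant and that $(V,f)$ is not symmetric. Then $\cV_V \neq 0$ for Lebesgue almost every $(\eps,A,\gamma,\theta)\in(0,+\infty)^4$.
\end{theorem}

This is a special case of an identification result, in which the exceptional parameters are described more precisely. For a smooth periodic function $h$, let
\[
u_h(\gamma,t) = \int_0^{+\infty} \rme^{-\gamma s} h(t-s) \, ds
\]
be the periodic solution of $\partial_t u + \gamma u = h$. We say that $\gamma>0$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item the number $\rme^{-2\pi\gamma}$ is transcendental;
\item whenever $\tau\in2\pi\QQ$ and $h = f + f(\cdot+\tau)$ is not identically zero, the functions $h$ and $u_h(\gamma,\cdot)$ have no common zero.
\end{enumerate}

\begin{lemma}
\label{lem:admissible}
Almost every $\gamma>0$ is admissible.
\end{lemma}

\begin{theorem}[The current determines the potential]
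\label{thm:inverse}
Let $(V,f)$ be as in Theorem~\ref{thm:curie}, and let $U$ be a potential which is not of the form $V(\cdot+c)+c'$. For every admissible $\gamma$ there is a discrete subset $\Theta$ of $(0,+\infty)$ such that, for all $\theta\notin\Theta$, the analytic function
\[
(\eps,A) \mapsto \cV_V(\eps,A,\gamma,\theta) - \cV_U(\eps,A,\gamma,\theta)
\]
is not identically zero. In particular, $\cV_V \neq \cV_U$ almost everywhere in $(0,+\infty)^4$.
\end{theorem}

\begin{remark}[Scope of the results]
Some exceptional parameters must be expected, since currents are commonly observed to change sign as a parameter is varied~\cite{JKH,Reimann02}. Our proof uses inertia in an essential way (see Remark~\ref{rem:inertia}). It does not classify the exceptions of the overdamped model, and we do not treat higher dimensions.
\end{remark}

\subsubsection*{Illustration}

Take $f(t)=\cos t$. Condition~(ii) then always holds, so that only countably many frictions are excluded. By the Gelfond--Schneider theorem, every algebraic $\gamma>0$ is admissible.

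Consider $V(q) = \cos q + \sin(Nq)$ with $N\geq2$. A product of nonzero Fourier coefficients of $V$ whose wave numbers add up to zero is real if it has at most $N$ factors. On the other hand, $\hV_1^N \hV_{-N}$ is not real. The potential is therefore not symmetric, but this is invisible below order $N+1$. For odd $N$ the pair $(V,f)$ is supersymmetric, so the overdamped current vanishes for all parameters~\cite{Reimann01}. By Theorem~\ref{thm:curie}, the current of~\eqref{eq:physical} is nonzero for almost all parameters.

\section{The large amplitude limit}
\label{sec:kicks}

\subsection{Reduction to a kicked dynamics}

We now fix an admissible $\gamma$. Since $f$ has mean zero, the equation $\ddot x + \gamma \dot x = f$ has a $2\pi$-periodic solution, and $\dot x = u_f(\gamma,\cdot)$. The variables $y_t = q_t - Ax(t)$ and $r_t = p_t - A\dot x(t)$ satisfy
\begin{equation}
\label{eq:frame}
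dy_t = r_t \, dt, \qquad dr_t = -\eps V'\big(y_t + Ax(t)\big) dt - \gamma r_t \, dt + \sqrt{2\gamma\theta} \, dW_t,
\end{equation}
and $y_t$ has the same mean velocity as $q_t$. This change of frame is standard in vibrational mechanics; see~\cite{Marchenko} for a recent use.

For large $A$, the force in~\eqref{eq:frame} averages out except near the turning times
\[
\cC = \{ t\in\RR : \dot x(t) = 0 \}.
\]
Condition~(ii) with $\tau=0$ gives $\ddot x(t) = f(t) \neq 0$ on $\cC$. Hence $\cC$ has finitely many points per period, at least two, and the sign of $f$ alternates along $\cC$. We choose the time origin outside $\cC$ and set $\cC_0 = \cC\cap(0,2\pi)$.

Replacing fast resonance crossings by instantaneous kicks is a classical device in Hamiltonian dynamics~\cite{Chirikov}. To describe the kicks, write $V = \sum_k \hV_k \rme^{\ri kq}$ and define, for $t\in\cC$ and $k\neq0$,
\begin{equation}
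\label{eq:b}
\zeta(t,k) = \frac{\rme^{\ri\pi \sgn(k f(t))/4}}{\sqrt{|f(t)|}}, \qquad b(t,k) = -\frac{\ri k}{\sqrt{|k|}} \, \hV_k \, \zeta(t,k), \qquad g_t(y) = \sum_{k\neq0} b(t,k) \, \rme^{\ri ky}.
\end{equation}
The functions $g_t$ are smooth and real, since $b(t,-k) = \overline{b(t,k)}$. We set $\zeta(t,k)=0$ for $t\notin\cC$. The \emph{kicked dynamics} of strength $\kappa$ follows~\eqref{eq:frame} with $\eps=0$ between the times of $\cC$, and at each $t\in\cC$ the velocity jumps from $r$ to $r+\kappa g_t(y)$.

\begin{prop}[Convergence of the current]
\label{prop:kick}
There is a sequence $A_m\to+\infty$, independent of $V$, with the following property. Fix $\theta>0$. For all sufficiently small real $\kappa$, the sampled kicked dynamics has a unique invariant probability measure with finite second moment, and its mean velocity $\cK_V(\kappa)$ satisfies
\[
\cK_V(\kappa) = \lim_{m\to+\infty} \cV_V\left( \kappa\sqrt{\frac{A_m}{2\pi}}, A_m, \gamma, \theta \right).
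\]
\end{prop}

\subsection{The response series}

A \emph{configuration} of order $n\geq2$ is a sequence $c = \big((t_1,k_1),\dots,(t_n,k_n)\big)$ of times in $\cC$ and nonzero integers such that
\[
t_1 \leq \dots \leq t_{n-1} < t_n, \qquad k_1 + \dots + k_n = 0.
\]
Configurations which differ by a common time shift in $2\pi\ZZ$ are identified. We introduce the lags, the gaps and the partial sums
\[
t_{ij} = t_j - t_i \quad (i<j), \qquad \Delta_j = t_{j+1}-t_j, \qquad l_j = k_1+\dots+k_j.
\]
With $G(t) = (1-\rme^{-\gamma t})/\gamma$, we define
\begin{equation}
\label{eq:amplitude}
\eta_j = \sum_{i>j} k_i \, G(t_i-t_j), \qquad a_V(c) = \frac{\ri^{\,n-1}}{m(c)} \prod_{j=1}^{n-1} \eta_j \prod_{j=1}^n b(t_j,k_j),
\end{equation}
where $m(c)$ is the product of the factorials of the multiplicities of the times in $c$. Finally, we define $Q(c)$ by
\begin{equation}
\label{eq:Q}
\gamma^2 Q(c) = \gamma \sum_{j=1}^{n-1} l_j^2 \Delta_j - \frac12 \sum_{j=1}^n k_j^2 - \sum_{i<j} k_i k_j \, \rme^{-\gamma t_{ij}}.
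\end{equation}

\begin{prop}[Series expansion of the kicked current]
\label{prop:series}
The function $\cK_V$ is analytic near $\kappa=0$, and
\begin{equation}
\label{eq:series}
\cK_V(\kappa) = \frac{1}{2\pi\gamma} \sum_{n\geq2} D_n^V(\theta) \, \kappa^n, \qquad D_n^V(\theta) = \sum_{c \text{ of order } n} a_V(c) \, \rme^{-\theta Q(c)}.
\end{equation}
All the exponents $Q(c)$ are nonnegative, and the series $D_n^V(\theta)$ converges absolutely for every $\theta>0$.
\end{prop}

Neither $a_V(c)$ nor $Q(c)$ depends on $\theta$. Each $D_n^V$ is thus a Dirichlet series in the temperature, and in particular an analytic function on $(0,+\infty)$.

\section{Separation of the terms of the series}
\label{sec:separation}

A Dirichlet series determines the sum of the coefficients attached to each exponent. We therefore have to understand which configurations share the same value of $Q$. The last sum in~\eqref{eq:Q} records all the lags of a configuration, and we shall see that a configuration with widely separated gaps can be reconstructed from it.

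We call a tuple $\bk=(k_1,\dots,k_n)$ of nonzero integers \emph{neutral} if its sum is zero, and we write $\hV_\bk = \hV_{k_1}\cdots\hV_{k_n}$.

\begin{prop}[Extraction of the invariants]
\label{prop:identity}
Assume that $D_n^V = D_n^U$ on $(0,+\infty)$ for some $n\geq3$. Then, for every neutral tuple $\bk$ of length $n$ and all $s_1,\dots,s_n\in\cC$,
\begin{equation}
\label{eq:identity}
\Im \left[ \left( \hV_\bk - \hU_\bk \right) \sum_{\tau\in\RR/2\pi\ZZ} \ \prod_{j=1}^n \zeta(s_j+\tau,k_j) \right] = 0.
\end{equation}
\end{prop}

The sum over $\tau$ has finitely many nonzero terms. Identity~\eqref{eq:identity} is a product of two factors, one depending on the potentials and the other on the waveform. This is what allows us to obtain both symmetry conditions from it.

\begin{remark}[The role of inertia]
\label{rem:inertia}
Inertia is used twice. It produces the last sum in~\eqref{eq:Q}, and it distinguishes a configuration from its mirror image in time. These two have the same exponent. If $G$ is replaced by a constant, as in the overdamped limit, their products $\prod_j \eta_j$ differ only by the sign $(-1)^{n-1}$, so that their contributions can cancel. This is the cancellation behind supersymmetry.
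\end{remark}

\section{Proofs of the results}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:analytic}}

We use the following consequence of analytic perturbation theory.

\begin{lemma}
\label{lem:Kato}
Let $z\mapsto P_z$ be a holomorphic family of bounded operators on $\cB$, defined near a real point $z_0$. Assume that $P_z$ is Markov for real $z$, and that $P_{z_0}$ satisfies~\eqref{eq:gap}. Then $P_z^N$ converges in norm, uniformly for $z$ near $z_0$, to a holomorphic family of projections $\Pi_z$ onto the constants. For real $z$, any invariant probability measure with finite second moment is given by $\varphi\mapsto\Pi_z\varphi$.
\end{lemma}

\begin{proof}
By~\eqref{eq:gap}, the spectrum of $P_{z_0}$ consists of the simple eigenvalue $1$ and a set contained in a disc of radius less than $1$. This decomposition persists near $z_0$, with a holomorphic spectral projection~\cite[Chapter~VII]{Kato}. The identity $P_z\mathbf{1}=\mathbf{1}$ extends from real to complex $z$, so the simple eigenvalue stays equal to $1$. The last statement follows by integrating $P_z^N\varphi$ against the invariant measure and letting $N\to+\infty$.
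\end{proof}

\paragraph{Regularity.}
Let $(q^0_t,p^0_t)$ solve~\eqref{eq:Langevin} with $\eps=A=0$. By Girsanov's formula,
\[
P\varphi = \EE\left[ \varphi(q^0_{2\pi},p^0_{2\pi}) \, \exp\left( \int_0^{2\pi} h_t \, dW_t - \frac12\int_0^{2\pi} h_t^2 \, dt \right) \right], \qquad h_t = \frac{-\eps V'(q^0_t) + Af(t)}{\sqrt{2\gamma\theta}},
\]
and a similar formula holds for the function $d$ in~\eqref{eq:current}. The exponential is entire in $(\eps,A)$. Since $h_t$ is bounded, its second moment is bounded uniformly in the initial condition and locally uniformly in $(\eps,A)\in\mathbb{C}^2$. The Cauchy--Schwarz inequality and Cauchy's estimates then show that $P$ and $d$ are holomorphic in norm. Lemma~\ref{lem:Kato} gives the analyticity of $\mu(d)$. The current is Borel in all the parameters because it is the limit of the continuous functions $(P^Nd)(0,0)/2\pi$.

\paragraph{Vanishing of the current.}
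Averaging the equation for $p_t$ over one period in the steady state gives $\gamma\cV_V=0$ when $V$ is constant. If $(V,f)$ is symmetric, then $(c-q_{t+\tau},-p_{t+\tau})$ again solves~\eqref{eq:Langevin}, with another Brownian motion. Hence $\cV_V=-\cV_V$.

\subsection{Proof of Lemma~\ref{lem:admissible}}

Condition~(i) excludes countably many values, and condition~(ii) involves countably many functions $h$. It is thus enough to fix a smooth periodic $h\not\equiv0$ and to prove that $h$ and $u_h(\gamma,\cdot)$ have no common zero for almost every $\gamma$.

Write $u_m=\partial_\gamma^m u_h$. For each $t$, the function $u_h(\cdot,t)$ is analytic, and it is not identically zero by uniqueness of the Laplace transform. Suppose that $u_h(\gamma,t)=h(t)=0$. There is then $m\geq0$ such that $u_0=\dots=u_m=0$ and $u_{m+1}\neq0$ at $(\gamma,t)$. The relations
\[
\partial_t u_0 = h - \gamma u_0, \qquad \partial_t u_m = -\gamma u_m - m u_{m-1} \quad (m\geq1)
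\]
show that $\partial_t u_m=0$ at this point. By the implicit function theorem, the set $\{u_m=0,\ u_{m+1}\neq0\}$ is a countable union of smooth graphs over intervals of the $t$ axis. We have just shown that $\gamma$ is a critical value of one of these graphs. Sard's theorem concludes the proof.

\subsection{Proof of Proposition~\ref{prop:kick}}
\label{sec:proof_kick}

The force in~\eqref{eq:frame} is unbounded along our sequence, but its primitive in time converges. We first absorb this primitive into the velocity, and then pass to the limit in the invariant measures.

\paragraph{Convergence of the primitive.}
By Dirichlet's approximation theorem, there is a sequence $A_m\to+\infty$ such that $\rme^{\ri A_m x(s)}\to1$ for all $s\in\cC_0$. The critical points of $x$ are nondegenerate. The van der Corput lemma and the method of stationary phase~\cite[Chapter~VIII]{Stein} therefore show that
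\[
\sqrt{\frac{A_m}{2\pi}} \int_0^t \rme^{\ri kA_m x(t')} \, dt'
\]
is bounded uniformly in $m$, $k\neq0$ and $t\in[0,2\pi]$. They also show that, for fixed $k$ and $t\notin\cC$, it converges to $|k|^{-1/2}\sum_{s\in\cC_0,\,s<t}\zeta(s,k)$. Since $\hV_k$ decays faster than any power,
\[
\Phi_m(t,y) := -\sqrt{\frac{A_m}{2\pi}} \int_0^t V'\big(y+A_m x(t')\big) \, dt' \ \longrightarrow \ \Phi(t,y) := \sum_{s\in\cC_0,\ s<t} g_s(y)
\]
in the $C^2$ norm with respect to $y$, for every $t\in[0,2\pi]\setminus\cC$. These norms are bounded uniformly in $m$ and $t$.

\paragraph{Convergence over one period.}
Consider~\eqref{eq:frame} with $A=A_m$ and $\eps=\kappa\sqrt{A_m/2\pi}$. On $[0,2\pi]$, the variable $\xi_t=r_t-\kappa\Phi_m(t,y_t)$ satisfies
\begin{equation}
\label{eq:xi}
dy_t = (\xi_t+\kappa\Phi_m) \, dt, \qquad d\xi_t = -\big(\gamma+\kappa\,\partial_y\Phi_m\big)(\xi_t+\kappa\Phi_m) \, dt + \sqrt{2\gamma\theta} \, dW_t.
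\end{equation}
The drifts have linear growth and are locally Lipschitz, uniformly in $m$, and they converge for almost every $t$. By Gronwall's lemma, for each Brownian path the solutions converge to the solution of~\eqref{eq:xi} with $\Phi$ in place of $\Phi_m$. The convergence is uniform in $t$ and locally uniform in the initial condition. For the limit equation, $(y_t,\xi_t+\kappa\Phi(t,y_t))$ is exactly the kicked dynamics.

If $|\kappa|\sup|\partial_y\Phi_m|\leq\gamma/2$, It\^o's formula gives $\frac{d}{dt}\EE\xi_t^2\leq-\frac\gamma2\EE\xi_t^2+C$. Consequently
\begin{equation}
\label{eq:Lyapunov}
\EE\, r_{2\pi}^2 \leq \rho' r_0^2 + C, \qquad \EE\,|y_{2\pi}-y_0|^2 \leq C(1+r_0^2),
\end{equation}
with $\rho'<1$ and $C$ independent of $m$. Let $P^{(m)}$ and $d_m$ be the transition operator and the mean displacement over one period, and let $P_\kappa$ and $d_\kappa$ be their counterparts for the kicked dynamics. Then $P^{(m)}\varphi\to P_\kappa\varphi$ locally uniformly for bounded continuous $\varphi$. Similarly, $d_m\to d_\kappa$ locally uniformly, with $|d_m|\leq C(1+|r|)$.

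\paragraph{Convergence of the steady states.}
By~\eqref{eq:Lyapunov}, the invariant measures $\mu_m$ of $P^{(m)}$ have bounded second moments. Any weak limit point $\mu_\kappa$ is therefore invariant for $P_\kappa$, has a finite second moment, and satisfies $\mu_m(d_m)\to\mu_\kappa(d_\kappa)$ along the corresponding subsequence.

It remains to prove uniqueness. Each kick is followed by a free evolution of some length $\Delta>0$. The endpoint of this evolution is a nondegenerate Gaussian vector of $\RR^2$, and the kick shifts its mean by $\kappa g_t(y)\big(G(\Delta),\rme^{-\gamma\Delta}\big)$. The kick thus multiplies its density by
\[
\exp\left(\kappa g_t(y) Z - \tfrac12\kappa^2 g_t(y)^2 \, \EE Z^2\right),
\]
where $Z$ is a centered Gaussian variable whose variance does not depend on the starting point. As in the proof of Proposition~\ref{prop:analytic}, $\kappa\mapsto P_\kappa$ is then entire. Since $P_0$ satisfies~\eqref{eq:gap}, Lemma~\ref{lem:Kato} gives uniqueness for small $\kappa$.

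\subsection{Proof of Proposition~\ref{prop:series}}

\paragraph{Reduction to a finite time horizon.}
In the steady state, the mean change of $r$ over one period is zero. Therefore
\[
2\pi\gamma\,\cK_V(\kappa) = \kappa\,\mu_\kappa(H_\kappa), \qquad H_\kappa(y,r) = \EE_{y,r}\sum_{t\in\cC_0} g_t(y_t).
\]
The function $H_\kappa$ is entire in $\kappa$ with values in $\cB$, by the argument which ends Section~\ref{sec:proof_kick}. Let $\mu_0$ be the free equilibrium, under which $y$ is uniform and $r$ is an independent centered Gaussian variable of variance $\theta$. By Lemma~\ref{lem:Kato}, $\mu_0(P_\kappa^N H_\kappa)$ converges uniformly on a complex disc around $0$, and the limit is $\mu_\kappa(H_\kappa)$ for real $\kappa$. Thus $\cK_V$ is analytic, and its Taylor coefficients are the limits of those obtained by starting from $\mu_0$ at time $-2\pi N$.

\paragraph{Evolution of plane waves.}
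For the free dynamics, It\^o's formula shows that
\[
\EE\left[ \rme^{\ri(l y_{t'}+\eta(t') r_{t'})} \,\middle|\, y_t,r_t \right] = \rme^{\ri(l y_t+\eta(t) r_t)} \exp\left( -\gamma\theta\int_t^{t'}\eta^2 \right) \qquad \text{when } \dot\eta=\gamma\eta-l.
\]
Going backward through a kick at time $t$ multiplies such a wave by $\exp(\ri\kappa\eta(t) g_t(y))$. We expand these exponentials in powers of $\kappa$, and then expand each factor $g_t$ in Fourier series. The resulting sums converge absolutely at each order, since $b(t,k)$ decays faster than any power of $k$.

A term of order $n$ is indexed by the observed mode $(t_n,k_n)$ and by $n-1$ modes $(t_j,k_j)$ from earlier kicks. The corresponding function is
\[
\eta(t)=\sum_{j\,:\,t_j>t} k_j \, G(t_j-t),
\]
so that $\eta(t_j)=\eta_j$. The coefficient of the term is $a_V(c)$, where the factor $1/m(c)$ comes from the exponential series.

The final integration against $\mu_0$ gives zero unless $k_1+\dots+k_n=0$. In that case it gives $\exp(-\theta\eta(-2\pi N)^2/2)$, which equals $\exp\big(-\gamma\theta\int_{-\infty}^{-2\pi N}\eta^2\big)$. The total damping factor is therefore $\rme^{-\theta Q}$ with
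\begin{equation}
\label{eq:Qint}
Q=\gamma\int_\RR\eta(t)^2\,dt \geq 0.
\end{equation}
Equivalently, $2\theta Q$ is the variance of $\sum_j k_j y_{t_j}$ for the free process with stationary velocity. The increments of this process over a time $u$ have variance $2\theta\gamma^{-2}(\gamma u-1+\rme^{-\gamma u})$. Hence
\[
\gamma^2Q=-\sum_{i<j}k_ik_j\left(\gamma t_{ij}-1+\rme^{-\gamma t_{ij}}\right).
\]
This is~\eqref{eq:Q}, because $-\sum_{i<j}k_ik_jt_{ij}=\sum_j l_j^2\Delta_j$ and $\sum_{i<j}k_ik_j=-\frac12\sum_jk_j^2$. We have obtained~\eqref{eq:series} with the restriction $t_1>-2\pi N$, where $t_n\in\cC_0$.

\paragraph{Absolute convergence.}
Let $|\bk|=\sum_j|k_j|$, so that $|\eta_j|\leq|\bk|/\gamma$ for all $j$. If $l_j=0$, then $\sum_{i>j}k_i=0$, and we have the better bound $|\eta_j|\leq\gamma^{-1}|\bk|\,\rme^{-\gamma\Delta_j}$. If $l_j\neq0$, then $\gamma\eta(t)=-l_j+c_j\rme^{-\gamma(t_{j+1}-t)}$ on $(t_j,t_{j+1})$ for some real number $c_j$. Minimizing over $c_j$ gives
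\[
\gamma^2\int_{t_j}^{t_{j+1}}\eta^2 \geq l_j^2\left(\Delta_j-\frac2\gamma\tanh\frac{\gamma\Delta_j}{2}\right) \geq \Delta_j-\frac2\gamma.
\]
In view of~\eqref{eq:Qint}, there is a constant $C$, depending on $n$, $f$, $\gamma$ and $\theta$, such that
\[
|a_V(c)|\,\rme^{-\theta Q(c)} \leq C\,|\bk|^{n-1}\prod_{j=1}^n |k_j|^{1/2}\big|\hV_{k_j}\big| \, \exp\left(-\min\Big(\gamma,\frac\theta\gamma\Big)\sum_{j=1}^{n-1}\Delta_j\right).
\]
The right-hand side is summable over all configurations, so we may let $N\to+\infty$.

\subsection{Proof of Proposition~\ref{prop:identity}}

Identity~\eqref{eq:identity} is invariant under permutations of the pairs $(s_j,k_j)$. We may therefore assume that the positive entries of $\bk$ come first, in which case $l_j>0$ for $1\leq j\leq n-1$. We consider configurations $c$ with these wave numbers and with $t_j\equiv s_j$ modulo $2\pi$. Such a configuration is called \emph{$R$-lacunary} if
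\[
\Delta_1\geq R, \qquad \Delta_{j+1}\geq R\,\Delta_j \quad (1\leq j\leq n-2).
\]
The following lemma is proved at the end of this section.

\begin{lemma}[Reconstruction of lacunary configurations]
\label{lem:reconstruction}
There is $R>0$, depending only on $\gamma$, $\cC$ and $\bk$, with the following property. Let $c$ be $R$-lacunary, and let $c'$ be any configuration of order $n$ with $Q(c')=Q(c)$. Then, for some $\tau\in\RR$ and one common sign $\pm$, either
\[
c'=\big((t_j+\tau,\pm k_j)\big)_{j=1,\dots,n} \qquad\text{or}\qquad c'=\big((\tau-t_j,\pm k_j)\big)_{j=n,\dots,1}.
\]
\end{lemma}

Conversely, all configurations of these two forms have the exponent $Q(c)$. We call them the translates and the mirror images of $c$. The two families are disjoint, since $n\geq3$ and the gaps of $c$ are increasing.

\paragraph{Isolating one exponent.}
The complex measure $\sum_{c'}\big(a_V(c')-a_U(c')\big)\rme^{-Q(c')}\delta_{Q(c')}$ is finite by Proposition~\ref{prop:series}. Its Laplace transform vanishes by assumption, so the measure is zero. We write that its mass at $Q(c)$ vanishes, for an $R$-lacunary configuration $c$.

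All the configurations involved have $m(c')=1$. Changing the sign of all the wave numbers conjugates the amplitude, so each pair of signs contributes twice a real part. We obtain
\begin{equation}
\label{eq:two_terms}
\alpha\,\Lambda(c)+\widetilde\alpha\,\widetilde\Lambda(c)=0, \qquad \Lambda(c)=\prod_{j=1}^{n-1}\sum_{i>j}k_iG(t_i-t_j), \qquad \widetilde\Lambda(c)=\prod_{j=2}^{n}\sum_{i<j}k_iG(t_j-t_i).
\end{equation}
The first term comes from the translates and the second from the mirror images. The real numbers $\alpha$ and $\widetilde\alpha$ depend on $\bk$ and on the $s_j$, but not on the choice of $c$, because $b(t,k)$ is $2\pi$-periodic in $t$. By~\eqref{eq:b} and~\eqref{eq:amplitude}, and since $\ri^{\,n-1}(-\ri)^n=-\ri$, the number $\alpha$ is the left-hand side of~\eqref{eq:identity} multiplied by $2\prod_j k_j|k_j|^{-1/2}$. It remains to show that $\alpha=0$.

\paragraph{Removing the mirror images.}
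We keep $\Delta_1$ fixed and let the other gaps tend to infinity through lacunary configurations. With $z=\rme^{-\gamma\Delta_1}$,
\[
\gamma^{n-1}\Lambda(c)\to(-1)^{n-1}\left(1+\frac{k_2}{k_1}z\right)\prod_{j=1}^{n-1}l_j, \qquad \gamma^{n-1}\widetilde\Lambda(c)\to(1-z)\prod_{j=1}^{n-1}l_j.
\]
Thus~\eqref{eq:two_terms} gives $(-1)^{n-1}\alpha\,(1+k_2z/k_1)+\widetilde\alpha\,(1-z)=0$ for infinitely many values of $z$. Since $n\geq3$, we have $k_1+k_2=l_2>0$. The two affine functions of $z$ are then linearly independent, and $\alpha=0$.

\paragraph{Proofs of the technical results.}
The competing configuration $c'$ in Lemma~\ref{lem:reconstruction} may have arbitrarily large wave numbers. For this reason we cannot simply compare the sizes of the terms in~\eqref{eq:Q}. We use instead an elementary version of the gap principle for lacunary polynomials (compare~\cite{Lenstra}), which does not depend on the size of the coefficients.

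\begin{lemma}
\label{lem:gap}
Let $\lambda\in\RR$ be transcendental and let $E\subset\RR$ be a finite dimensional vector space over $\QQ$. There is an integer $B\geq1$ with the following property. Suppose that a finite sum $\sum_{N\geq0}e_N\lambda^N$ with $e_N\in E$ vanishes, and that $e_N=0$ for $M<N\leq M+B$. Then $\sum_{N\leq M}e_N\lambda^N=0$.
\end{lemma}

\begin{proof}
Choose a basis over the field $\QQ(\lambda)$ of the span of $E$ over this field. After dividing the basis by a common denominator, all elements of $E$ have coordinates in $\QQ[\lambda]$, of degree at most some $B$. The coordinates of $\sum_{N\leq M}e_N\lambda^N$ have degree at most $M+B$, while those of the rest of the sum are divisible by $\lambda^{M+B+1}$. Since $\lambda$ is transcendental, both parts vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reconstruction}]
Quantities attached to $c'$ carry a prime. The constants $C_1,C_2,\dots$ depend only on $\gamma$, $\cC$ and $\bk$. We use the following consequence of lacunarity: if $M\geq1$ and $R>3M$, then
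\begin{equation}
\label{eq:independent}
\nu_j\in\ZZ, \quad |\nu_j|\leq M, \quad \Big|\sum_j\nu_j\Delta_j\Big|\leq M \qquad\Longrightarrow\qquad \nu_1=\dots=\nu_{n-1}=0.
\end{equation}
Indeed, the last nonzero term would dominate the others.

\medskip
\emph{Step 1: the lags can be matched.} Let $\lambda=\rme^{-2\pi\gamma}$, which is transcendental. Let $E$ be the span over $\QQ$ of the numbers $1$, $2\pi\gamma$, $\gamma s$ and $\rme^{-\gamma(s-s')}$, for $s,s'\in\cC_0$. The first two sums in~\eqref{eq:Q} belong to $E$. Each lag has the form $2\pi N+s-s'$ with $N\geq0$, so the corresponding term of the last sum belongs to $\lambda^NE$.

The equality $\gamma^2Q(c)-\gamma^2Q(c')=0$ is thus a relation of the type considered in Lemma~\ref{lem:gap}. It involves the power $N=0$ and one power for each pair of indices of $c$ or of $c'$, hence at most $n^2$ powers. Arrange these powers in increasing order, and cut the list wherever two consecutive ones differ by more than $B$. By Lemma~\ref{lem:gap}, the terms of each block add up to zero. Two lags in the same block differ by at most $C_1=2\pi(n^2B+2)$, and a lag in the block of $0$ is at most $C_1$.

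For large $R$, by~\eqref{eq:independent}, the $n(n-1)/2$ lags of $c$ lie in distinct blocks, none of which contains $0$. Each of them contributes a nonzero term, so its block must also contain a lag of $c'$. Since $c'$ has the same number of lags, we obtain a bijection $(i,j)\mapsto(i',j')$ between pairs of indices such that
\begin{equation}
\label{eq:match}
k_ik_j\,\rme^{-\gamma t_{ij}}=k'_{i'}k'_{j'}\,\rme^{-\gamma t'_{i'j'}}, \qquad \left|t_{ij}-t'_{i'j'}\right|\leq C_1.
\end{equation}
The block of $0$ contains no lag at all, and gives
\begin{equation}
\label{eq:main_part}
\gamma\sum_j l_j^2\Delta_j-\frac12\sum_jk_j^2=\gamma\sum_j (l'_j)^2\Delta'_j-\frac12\sum_j(k'_j)^2.
\end{equation}
The $k'_j$ are nonzero integers, so~\eqref{eq:match} implies $|k'_j|\leq C_2$ for all $j$.

\medskip
\emph{Step 2: the matching preserves or reverses the order.} The lag of $c$ matched with $t'_{ij}$ can be written as $v^{ij}\cdot(\Delta_1,\dots,\Delta_{n-1})$, where $v^{ij}$ is the indicator vector of an interval of $\{1,\dots,n-1\}$. Every nonempty interval occurs exactly once. Since $t'_{ij}=\sum_{i\leq h<j}t'_{h,h+1}$, we deduce from~\eqref{eq:match} and~\eqref{eq:independent} that, for large $R$,
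\[
v^{ij}=\sum_{i\leq h<j}v^{h,h+1}.
\]
A unit vector is not the sum of two or more nonzero indicator vectors. The $n-1$ unit vectors are therefore exactly the vectors $v^{h,h+1}$, in some order. The sum of two consecutive ones is the indicator of an interval, so this order is either increasing or decreasing.

In the second case we replace $c'$ by $\big((-t'_j,k'_j)\big)_{j=n,\dots,1}$. Up to relabeling, this preserves~\eqref{eq:match} and~\eqref{eq:main_part}, which are all that we use below. We may thus assume that $(i',j')=(i,j)$ for all pairs.

\medskip
\emph{Step 3: the wave numbers agree.} We now have $|\Delta'_j-\Delta_j|\leq C_1$, so~\eqref{eq:main_part} gives
\[
\Big|\sum_j\big(l_j^2-(l'_j)^2\big)\Delta_j\Big|\leq C_3.
\]
The coefficients are bounded integers. For large $R$, \eqref{eq:independent} shows that $|l'_j|=l_j$ for all $j$.

By~\eqref{eq:match}, the products $k'_ik'_j$ and $k_ik_j$ have the same sign. After possibly changing the sign of all the $k'_j$, each $k'_j$ has the sign of $k_j$. The positive entries then come first in $c'$ as well, so that $l'_j>0$ for $j<n$. Hence $l'_j=l_j$ and $k'_j=k_j$ for all $j$. Finally, \eqref{eq:match} gives $t'_{ij}=t_{ij}$.
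\end{proof}

\subsection{Proofs of Theorems~\ref{thm:curie} and~\ref{thm:inverse}}

We need the classical fact that the correlations of all orders determine a function up to a translation~\cite{AK}.

\begin{lemma}
\label{lem:polyspectra}
If $\hV_\bk=\hU_\bk$ for all neutral tuples $\bk$, then $U=V(\cdot+c)+c'$ for some constants $c,c'$. In particular, $V$ is symmetric if all the $\hV_\bk$ are real.
\end{lemma}

\begin{proof}
The tuples $(k,-k)$ give $|\hU_k|=|\hV_k|$ for $k\neq0$. Let $S$ be the set of $k\neq0$ such that $\hV_k\neq0$, and set $\chi(k)=\hU_k/\hV_k$ on $S$. The product of $\chi$ over any neutral tuple of elements of $S$ is $1$. Hence $\chi$ extends to a character of the subgroup of $\ZZ$ generated by $S$, and $\chi(k)=\rme^{\ri kc}$ for some real $c$. For the second statement, take $U(q)=V(-q)$. Then $\hU_\bk=\overline{\hV_\bk}$, and $c'=0$ because $U$ and $V$ have the same mean.
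\end{proof}

Let $V$, $U$ and $\gamma$ be as in Theorem~\ref{thm:inverse}. We claim that $D_n^V-D_n^U$ is not identically zero for some $n$. Assume the contrary, so that~\eqref{eq:identity} holds for all $n\geq3$.

\paragraph{Reduction to the symmetries of the turning times.}
Let $\Gamma$ be the finite group of those $\tau\in\RR/2\pi\ZZ$ such that $\cC+\tau=\cC$ and $|f(s+\tau)|=|f(s)|$ for all $s\in\cC$. The sign of $f$ alternates along $\cC$, so an element of $\Gamma$ either preserves all these signs or reverses all of them. Let $h_+\geq1$ and $h_-$ be the numbers of elements of each kind. The first kind is the kernel of a homomorphism to $\{\pm1\}$, so $h_-$ is either $0$ or $h_+$.

Fix $k_0\neq0$ with $\hV_{k_0}\neq0$. Let $\bk$ be any neutral tuple, with associated times $s_j\in\cC$. For each $s\in\cC_0$, append $n_s\geq1$ copies of the two pairs $(s,k_0)$ and $(s,-k_0)$, and apply~\eqref{eq:identity} to the enlarged tuple. Only the shifts $\tau$ with $\cC+\tau=\cC$ contribute. The term containing $V$ and a given $\tau$ is multiplied by
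\[
\prod_{s\in\cC_0}\left(\frac{|\hV_{k_0}|^2}{|f(s+\tau)|}\right)^{n_s},
\]
and similarly for $U$.

Functions of $(n_s)$ of the form $\prod_s\rho_s^{n_s}$, with distinct positive vectors $(\rho_s)$, are linearly independent. We may therefore keep only the terms with $\rho_s=|\hV_{k_0}|^2/|f(s)|$. For $V$, these are the terms with $\tau\in\Gamma$. For $U$, taking the product of the $\rho_s$ over $s$ shows that such terms exist only if $|\hU_{k_0}|=|\hV_{k_0}|$, and they are then again those with $\tau\in\Gamma$. Set $\delta=1$ if $|\hU_{k_0}|=|\hV_{k_0}|$, and $\delta=0$ otherwise. We have proved that
\begin{equation}
\label{eq:reduced}
\Im\left[\left(\hV_\bk-\delta\,\hU_\bk\right)\left(h_+\rme^{\ri\pi J/4}+h_-\rme^{-\ri\pi J/4}\right)\right]=0, \qquad J=\sum_j\sgn\big(k_jf(s_j)\big).
\end{equation}
Moving $s_1$ to the next point of $\cC$ changes $J$ by $\pm2$. For each $\bk$, \eqref{eq:reduced} thus holds for two values of $J$ which differ by $2$.

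\paragraph{The case $h_-=0$.}
The two phases $\rme^{\ri\pi J/4}$ differ by a factor $\pm\ri$, so~\eqref{eq:reduced} gives $\hV_\bk=\delta\,\hU_\bk$ for all neutral $\bk$. The choice $\bk=(k_0,-k_0)$ shows that $\delta=1$. By Lemma~\ref{lem:polyspectra}, this contradicts the assumption on $U$.

\paragraph{The case $h_-=h_+$.}
Let $\tau\in\Gamma$ reverse the signs. Since $\Gamma$ is finite, $\tau\in2\pi\QQ$. Both $h=f+f(\cdot+\tau)$ and $u_h(\gamma,\cdot)=\dot x+\dot x(\cdot+\tau)$ vanish on $\cC$. Since $\gamma$ is admissible, $h$ is identically zero, which means that $f$ is antisymmetric. As the pair $(V,f)$ is not symmetric, $V$ is not symmetric. Lemma~\ref{lem:polyspectra} then provides a neutral tuple $\bk^*$ with $\Im\hV_{\bk^*}\neq0$.

One of the two values of $\cos(\pi J/4)$ is nonzero, so~\eqref{eq:reduced} gives $\Im\hV_\bk=\delta\Im\hU_\bk$ for all neutral $\bk$. The choice $\bk=\bk^*$ shows that $\delta=1$. Applying the same relation to the concatenation of $\bk$ and $\bk^*$, we find
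\[
\Re\big(\hV_\bk-\hU_\bk\big)\Im\hV_{\bk^*}+\Re\big(\hV_{\bk^*}-\hU_{\bk^*}\big)\Im\hV_\bk=0.
\]
Taking first $\bk=\bk^*$ gives $\Re\hV_{\bk^*}=\Re\hU_{\bk^*}$, and then $\Re\hV_\bk=\Re\hU_\bk$ for all $\bk$. Again $\hV_\bk=\hU_\bk$ for all neutral tuples, which contradicts the assumption on $U$. The claim is proved.

\paragraph{Conclusion.}
Choose $n$ such that the analytic function $D_n^V-D_n^U$ is not identically zero, and let $\Theta$ be its set of zeros in $(0,+\infty)$, which is discrete. Suppose that, for some $\theta$, the currents $\cV_V$ and $\cV_U$ agree for all $(\eps,A)$. By Proposition~\ref{prop:kick}, $\cK_V=\cK_U$ near $\kappa=0$. By Proposition~\ref{prop:series}, $\theta\in\Theta$. This proves the first statement of Theorem~\ref{thm:inverse}.

The zero set of a nontrivial real analytic function on $\RR^2$ is negligible. The second statement therefore follows from Proposition~\ref{prop:analytic}, Lemma~\ref{lem:admissible} and Fubini's theorem. Theorem~\ref{thm:curie} is the case $U=0$, for which $\cV_U=0$.

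\begin{thebibliography}{99}

\bibitem{AK} R.~L. Adler and A.~G. Konheim, A note on translation invariants, \emph{Proc. Amer. Math. Soc.} 13 (1962), 425--428.

\bibitem{Chirikov} B.~V. Chirikov, A universal instability of many-dimensional oscillator systems, \emph{Phys. Rep.} 52 (1979), 263--379.

\bibitem{CM} P.~Collet and S.~Mart\'inez, Asymptotic velocity of one dimensional diffusions with periodic drift, \emph{J. Math. Biol.} 56 (2008), 765--792.

\bibitem{CR} D.~Cubero and F.~Renzoni, Hidden symmetries, instabilities, and current suppression in Brownian ratchets, \emph{Phys. Rev. Lett.} 116 (2016), 010602.

\bibitem{CQA} J.~A. Cuesta, N.~R. Quintero and R.~Alvarez-Nodarse, Time-shift invariance determines the functional shape of the current in dissipative rocking ratchets, \emph{Phys. Rev. X} 3 (2013), 041014.

\bibitem{DFH} S.~Denisov, S.~Flach and P.~H\"anggi, Tunable transport with broken space-time symmetries, \emph{Phys. Rep.} 538 (2014), 77--120.

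\bibitem{FYZ} S.~Flach, O.~Yevtushenko and Y.~Zolotaryuk, Directed current due to broken time-space symmetry, \emph{Phys. Rev. Lett.} 84 (2000), 2358--2361.

\bibitem{JPS} R.~Joubaud, G.~A. Pavliotis and G.~Stoltz, Langevin dynamics with space-time periodic nonequilibrium forcing, \emph{J. Stat. Phys.} 158 (2015), 1--36.

\bibitem{JKH} P.~Jung, J.~G. Kissner and P.~H\"anggi, Regular and chaotic transport in asymmetric periodic potentials: inertia ratchets, \emph{Phys. Rev. Lett.} 76 (1996), 3436--3439.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd edition, Springer, 1976.

\bibitem{Lenstra} H.~W. Lenstra, Finding small degree factors of lacunary polynomials, in \emph{Number Theory in Progress}, Vol.~1, de Gruyter, 1999, 267--276.

\bibitem{Magnasco} M.~O. Magnasco, Forced thermal ratchets, \emph{Phys. Rev. Lett.} 71 (1993), 1477--1481.

\bibitem{Marchenko} I.~G. Marchenko, I.~I. Marchenko, D.~Ivashchenko, J.~{\L}uczka and J.~Spiechowicz, Can the Brownian diffusion coefficient be reconstructed from Lyapunov exponents?, arXiv:2606.01887 (2026).

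\bibitem{Reimann01} P.~Reimann, Supersymmetric ratchets, \emph{Phys. Rev. Lett.} 86 (2001), 4992--4995.

\bibitem{Reimann02} P.~Reimann, Brownian motors: noisy transport far from equilibrium, \emph{Phys. Rep.} 361 (2002), 57--265.

\bibitem{Stein} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{YFZO} O.~Yevtushenko, S.~Flach, Y.~Zolotaryuk and A.~A. Ovchinnikov, Rectification of current in ac-driven nonlinear systems and symmetry properties of the Boltzmann equation, \emph{Europhys. Lett.} 54 (2001), 141--147.

\end{thebibliography}

\end{document}
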